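\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\F}_p}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Toric correlation constants over prime fields]{Simultaneous non-vanishing of toric correlation constants over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the diagonal torus of $\PGL_2(\F_p)$. We show that for every prime $p>10^{16}$ there is a non-split torus $K$ such that the $H$-fixed and $K$-fixed lines are non-orthogonal in every irreducible complex representation that has both. The proportion of non-split tori without this property is $O(p^{-\frac13+\varepsilon})$. This answers, for all large prime fields, a question of Anandavardhanan, who had treated the non-prime fields of odd characteristic.
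\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Let $p$ be an odd prime, let $G=\PGL_2(\F_p)$, and let $H\subset G$ be the diagonal torus. Fix a non-square $\alpha\in\F_p^*$. For $u\in\F_p$, let $K_u$ be the stabilizer in $G$ of the point $u+\sqrt{\alpha}\in\mathbb{P}^1(\F_{p^2})$. This is a non-split torus, and every non-split torus is conjugate under $H$ to some $K_u$.

Let $\cR$ be the set of irreducible complex representations of $G$ having non-zero fixed vectors under both $H$ and $K_u$. This set has $p$ elements and does not depend on $u$. For $\pi\in\cR$ the two fixed spaces are lines. If $v_H$ and $v_{K_u}$ are unit vectors spanning them, the \emph{correlation constant} of Gross \cite[\S 8]{Gross} is
\[
c(\pi,u)=|\langle v_H,v_{K_u}\rangle|^2 .
\]
Deciding whether it vanishes is a finite field version of the test vector problem for toric periods.

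When $u=0$, a sign obstruction forces $c(\pi,u)=0$ for about half of all $\pi$. Non-vanishing results in this case were obtained by Vatsal \cite{Vatsal} and by Anandavardhanan and Jana \cite{AJ}, using reduction modulo $p$. Burungale, He, Kobayashi and Ota \cite[\S 7]{BHKO} showed for certain supercuspidal representations of $\PGL_2(\Q_p)$ that the newform is a test vector for an unramified torus chosen in terms of the conductor alone. Anandavardhanan \cite[Question 1]{An} then asked whether $\PGL_2(\F_q)$ contains a single non-split torus for which all the correlation constants are non-zero. He proved that it does when $q=p^m$ with $m\ge2$. We treat the case $m=1$.

\begin{theorem}\label{thm:main}
For every prime $p>10^{16}$, there exists $u\in\F_p$ such that $c(\pi,u)\neq0$ for all $\pi\in\cR$.
\end{theorem}

The answer to the question is therefore affirmative for all but finitely many odd $q$. We do not settle it for the primes below $10^{16}$, and we have not optimized this threshold. Theorem \ref{thm:main} is a consequence of a bound for the exceptional set
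\[
\cE_p=\{u\in\F_p:\ c(\pi,u)=0\text{ for some }\pi\in\cR\}.
\]

\begin{theorem}\label{thm:count}
For every odd prime $p$ we have
\[
|\cE_p|\le 30\,(p+1)^{\frac23}\Big(\sum_{d\mid p-1}d^{-\frac13}+\sum_{d\mid p+1}d^{-\frac13}\Big)\ll p^{\frac23+\varepsilon}.
\]
\end{theorem}

\noindent Here $\varepsilon>0$ is arbitrary, and implied constants depend only on $\varepsilon$. The exponent $\frac23$ cannot be lowered below $\frac12$; see Remark \ref{rem:lower}. In terms of test vectors, we obtain the following.

\begin{corollary}\label{cor:padic}
Let $p>10^{16}$. There is an unramified non-split torus $T\subset\PGL_2(\Q_p)$ with the following property. For every irreducible admissible infinite-dimensional representation $\Pi$ of $\PGL_2(\Q_p)$ of conductor $p^2$, with newvector $v$, we have $\int_T\Pi(t)v\,dt\ne0$.
\end{corollary}

One may also fix the torus and ask how many representations can fail. Each non-trivial $\pi\in\cR$ is attached to a character of a cyclic group of order $p-1$ or $p+1$ (see Section \ref{sec:background}). We call the order of this character the \emph{order} of $\pi$.

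\begin{theorem}\label{thm:fixed}
Let $\varepsilon>0$, and let $p$ be sufficiently large in terms of $\varepsilon$. Then $c(\pi,u)\ne0$ for every $u\neq0$ and every $\pi\in\cR$ of order larger than $p^{\frac12+\varepsilon}$. Consequently, for each $u\ne0$, only $O(p^{\frac12+\varepsilon})$ of the $p$ correlation constants vanish.
\end{theorem}

\subsection{Galois orbits and Legendre polynomials}

Let $P_r$ be the $r$-th Legendre polynomial. Its coefficients lie in $\Z[\frac12]$, so it can be reduced modulo $p$. Anandavardhanan showed that $c(\pi,u)$ is congruent to $P_r(u/\sqrt\alpha)^2$ modulo a prime above $p$, for an index $r\le\frac{p-1}{2}$ depending on $\pi$. Counting the roots of these polynomials gives only
\[
|\cE_p|\le\sum_{r\le\frac{p-1}{2}}r=\frac{p^2-1}{8},
\]
which says nothing in a large prime field.

The vanishing of $c(\pi,u)$ is much stronger than its vanishing modulo one prime, because it passes to all Galois conjugates of $\pi$. The same principle underlies the work of Rohrlich \cite{Rohrlich} and Chinta \cite{Chinta} on twisted central $L$-values. Here it allows us to keep a single polynomial from each Galois orbit. There are only $O(p^\varepsilon)$ orbits, and choosing the smallest degree in each gives
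\[
|\cE_p|\le\sum_{1<d\mid p-1}\frac{p-1}{d}+\sum_{2<d\mid p+1}\frac{p+1}{d}.
\]
This still falls short, since the right hand side can be of size $p\log\log p$.

The remaining saving comes from the relation $\xi^p=-\xi$ satisfied by $\xi=u/\sqrt\alpha$. We show that $P_r$ has only $O((pr)^{\frac13})$ such roots. For this we use Stepanov's method, in the form in which Mit'kin \cite{Mitkin} and Heath-Brown \cite{HB} applied it to the truncated logarithm. Ghosh and Ward \cite{GW} have used that method for truncated hypergeometric series. We need a bound that is uniform in $r$, and we obtain it from a zero estimate for the Riccati equation attached to $P_r$.

For Theorem \ref{thm:fixed} we use the whole Galois orbit instead of one member. The indices $r$ in an orbit lie in an arithmetic progression, so they repeat the same gap many times. The three-term recurrence for $P_r$ limits how often this can happen. Gap arguments of this kind are familiar for other recurrent sequences, such as the Ap\'ery numbers \cite{LS}.

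\section{The work of Anandavardhanan}\label{sec:background}

The main result of this section, Lemma \ref{lem:cong}, is the case $q=p$ of the congruence in \cite{An}. We include a proof because we need to know exactly which index belongs to which representation.

Let $\eta$ be the quadratic character of $\F_p^*$, and let $U=\{t\in\F_{p^2}^*:t^{p+1}=1\}$. A non-identity element of $G$ is of one of three types: unipotent; split, with eigenvalue ratio $t^{\pm1}\in\F_p^*\setminus\{1\}$; or non-split, with eigenvalue ratio $t^{\pm1}\in U\setminus\{1\}$. To a character $\chi\neq1$ of $\F_p^*$ is attached an induced representation $I_\chi$. To a character $\theta$ of $U$ with $\theta^2\ne1$ is attached an irreducible cuspidal representation $\pi_\theta$. Their characters are as follows \cite[\S 5.2]{FH}.
\[
\begin{array}{c|cccc}
 &\text{identity}&\text{unipotent}&\text{split}&\text{non-split}\\ \hline
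I_\chi& p+1&1&\chi(t)+\chi(t)^{-1}&0\\
\pi_\theta& p-1&-1&0&-\theta(t)-\theta(t)^{-1}
\end{array}
\]
The table shows that each of these has a one-dimensional space of $H$-fixed vectors, and likewise for $K_u$.

If $\chi\ne\eta$, then $\pi_\chi:=I_\chi$ is irreducible. If $\chi=\eta$, then $I_\chi$ is the sum of $\eta\circ\det$ and an irreducible representation, which we call $\pi_\chi$. The character $\eta\circ\det$ is non-trivial on both tori, and the Steinberg representation has a two-dimensional $H$-fixed space and no $K_u$-fixed vector. Thus $\cR$ consists of the trivial representation, the $\pi_\chi$ and the $\pi_\theta$. These are also exactly the irreducible representations with a one-dimensional $H$-fixed space.

Let $e_H$ and $e_{K_u}$ be the operators that average over the two tori. On $\pi\in\cR$ they are the orthogonal projections onto $v_H$ and $v_{K_u}$, so
\begin{equation}\label{eq:trace}
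c(\pi,u)=\tr\pi(e_He_{K_u})=\frac{1}{p^2-1}\sum_{h\in H}\sum_{k\in K_u}\tr\pi(hk).
\end{equation}
As $e_H$ annihilates $\eta\circ\det$, we may replace $\pi_\chi$ by $I_\chi$ on the right hand side.

\begin{lemma}\label{lem:galois}
If $\chi$ and $\chi'$ have the same order, then $c(\pi_\chi,u)=0$ if and only if $c(\pi_{\chi'},u)=0$. The same holds for $\pi_\theta$ and $\pi_{\theta'}$.
\end{lemma}

\begin{proof}
The groups $\F_p^*$ and $U$ are cyclic, so characters of the same order are conjugate under $\mathrm{Gal}(\Q(\mu_{p^2-1})/\Q)$. By \eqref{eq:trace} and the character table, so are the corresponding correlation constants.
\end{proof}

Fix a prime $\mathfrak p$ of $\Z[\mu_{p^2-1}]$ above $p$, and identify its residue field with $\F_{p^2}$. Let $\omega:\F_{p^2}^*\to\mu_{p^2-1}$ be the character with $\omega(t)\equiv t \bmod\mathfrak p$. Since $\chi$ and $\theta$ matter only up to inversion, we can define the \emph{index} $r$ of a non-trivial $\pi\in\cR$ by
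\begin{equation}\label{eq:index}
\begin{aligned}
\pi&=\pi_\chi, & \chi&=\omega^{r}|_{\F_p^*}, & 1&\le r\le\tfrac{p-1}{2},\\
\text{or}\quad \pi&=\pi_\theta, & \theta&=\omega^{r+1}|_{U}, & 0&\le r\le\tfrac{p-3}{2}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:cong}
If $\pi$ has index $r$, then $c(\pi,u)\equiv P_r(u/\sqrt\alpha)^2 \bmod\mathfrak p$.
\end{lemma}

\begin{proof}
Let $V_r$ be the space of binary forms of degree $2r$ in $X,Y$ over $\Fbar$, with $g\in G$ acting by $f\mapsto\det(g)^r f\circ g^{-1}$. An element with eigenvalue ratio $t$ has trace $\sum_{|i|\le r}t^i$ on $V_r$. Put $r'=\frac{p-1}{2}-r$ in the first case of \eqref{eq:index}, and $r'=\frac{p-3}{2}-r$ in the second. We claim that the character of $I_\chi$, respectively $\pi_\theta$, reduces modulo $\mathfrak p$ to the trace on
\begin{equation}\label{eq:sum}
V_r\oplus\big(V_{r'}\otimes(\eta\circ\det)\big).
\end{equation}

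At the identity and at unipotent elements, this holds because \eqref{eq:sum} has dimension $p+1$, respectively $p-1$. At a split element we have $\eta\circ\det=t^{(p-1)/2}$, and any $p-1$ consecutive powers of $t$ sum to zero. The trace is then $t^r+t^{-r}$, respectively $0$. At a non-split element we have $\eta\circ\det=t^{(p+1)/2}$, and any $p+1$ consecutive powers of $t$ sum to zero. The trace is then $0$, respectively $-t^{r+1}-t^{-r-1}$. This proves the claim.

The torus $H$ acts on the second summand of \eqref{eq:sum} through the characters $t^{\frac{p-1}{2}+i}$ with $|i|\le r'\le\frac{p-3}{2}$. None of these is trivial. By \eqref{eq:trace}, the reduction of $c(\pi,u)$ is therefore the trace of $e_He_{K_u}$ on $V_r$.

Write $z=u+\sqrt\alpha$ and $\bar z=u-\sqrt\alpha$, and put $X'=X-zY$ and $Y'=X-\bar zY$. The operator $e_H$ projects onto $(XY)^r$ along the other monomials in $X,Y$. Similarly, $e_{K_u}$ projects onto $(X'Y')^r$ along the other monomials in $X',Y'$. So the trace is the coefficient of $(XY)^r$ in $(X'Y')^r$, multiplied by the coefficient of $(X'Y')^r$ in $(XY)^r$.

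The middle coefficient of $(aX^2+bXY+cY^2)^r$ is $\delta^rP_r(b/\delta)$, where $\delta^2=b^2-4ac$. Indeed, in characteristic zero both have generating function $(1-2bs+\delta^2s^2)^{-1/2}$, and the resulting polynomial identity reduces modulo $p$. Since
\[
X'Y'=X^2-2uXY+z\bar zY^2,\qquad 4\alpha XY=\bar zX'^2-2uX'Y'+zY'^2,
\]
and both forms have discriminant $4\alpha$, the trace equals
\[
(4\alpha)^{-r}\big((2\sqrt\alpha)^rP_r(-u/\sqrt\alpha)\big)^2=P_r(u/\sqrt\alpha)^2.\qedhere
\]
\end{proof}

\section{Proof of the theorems}

We need two bounds for the zeros of $P_r(\xi)$ modulo $p$, one with $r$ fixed and one with $\xi$ fixed. They are proved in Sections \ref{sec:stepanov} and \ref{sec:gaps}.

\begin{proposition}\label{prop:roots}
Let $1\le r\le\frac{p-1}{2}$. There are at most $30(pr)^{\frac13}$ elements $\xi\in\Fbar$ with $\xi^p=-\xi$ and $P_r(\xi)=0$.
\end{proposition}

\begin{proposition}\label{prop:gaps}
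Let $\xi\in\Fbar$ be non-zero and let $1\le h\le p-1$. There are at most $h-1$ integers $r$ with $0\le r\le p-1-h$ and $P_r(\xi)=P_{r+h}(\xi)=0$.
\end{proposition}

Suppose that $c(\pi,u)=0$. Then $\pi$ is non-trivial; let $d$ be its order. Put $(n,e)=(p-1,0)$ if $\pi=\pi_\chi$, and $(n,e)=(p+1,1)$ if $\pi=\pi_\theta$, so that $d\mid n$. Lemmas \ref{lem:galois} and \ref{lem:cong} give
\begin{equation}\label{eq:orbit}
P_{\frac{an}{d}-e}\Big(\frac{u}{\sqrt\alpha}\Big)=0\qquad\text{for all }1\le a\le\frac d2\text{ with }(a,d)=1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Take $a=1$ in \eqref{eq:orbit}. The index $\frac nd-e$ is non-zero because $P_0=1$, and it is at most $\frac{p+1}{d}$. Also $\xi=u/\sqrt\alpha$ satisfies $\xi^p=-\xi$. By Proposition \ref{prop:roots}, each pair $(n,d)$ accounts for at most $30(p+1)^{\frac23}d^{-\frac13}$ values of $u$. We sum over these pairs and apply the divisor bound.
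\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The divisor function satisfies $\tau(n)\le9n^{\frac14}$. To see this, note that $\max_{j\ge0}(j+1)\ell^{-j/4}$ equals $1$ for primes $\ell\ge17$, and that the product of these maxima over the primes $\ell\le13$ is less than $9$. Hence
\[
\sum_{d\mid n}d^{-\frac13}\le\sum_{i\le\tau(n)}i^{-\frac13}\le\tfrac32\tau(n)^{\frac23}\le\tfrac{13}{2}n^{\frac16}.
\]
Theorem \ref{thm:count} now gives $|\cE_p|\le390(p+1)^{\frac56}$. For $p>10^{16}$ we have $(p+1)^{\frac16}>464$, and so $|\cE_p|<p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:padic}]
Let $\widetilde H$ be the preimage of $H$ in $\PGL_2(\Z_p)$. It is a conjugate, by a fixed diagonal matrix, of the standard subgroup $\Gamma_0(p^2)$. By Casselman's theorem \cite{Casselman}, the $\widetilde H$-fixed vectors of $\Pi$ form a line, spanned by the corresponding translate $v'$ of the newvector.

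The vectors fixed by the kernel of $\PGL_2(\Z_p)\to G$ form a finite-dimensional representation of $G$, whose $H$-fixed space is this line. Hence $v'$ lies in an irreducible summand with a one-dimensional $H$-fixed space, and this summand belongs to $\cR$.

Take $u$ as in Theorem \ref{thm:main}, and let $T'\subset\PGL_2(\Z_p)$ be an unramified non-split torus reducing onto $K_u$. The average of $v'$ over $T'$ is $e_{K_u}v'\neq0$. Conjugating $T'$ back by the diagonal matrix gives $T$, which is independent of $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Suppose that $u\ne0$ and that \eqref{eq:orbit} holds. We may assume that $k=\frac12\phi(d)\ge2$. Let $a_1<\dots<a_k$ be the values of $a$ in \eqref{eq:orbit}. The $k-1$ gaps $a_{i+1}-a_i$ have sum less than $\frac d2$, so at least half of them are at most $\frac{d}{k-1}$. By Proposition \ref{prop:gaps}, a gap of length $g$ occurs fewer than $\frac{gn}{d}$ times. Therefore
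\[
\frac{k-1}{2}\le\sum_{g\le\frac{d}{k-1}}\frac{gn}{d}\le\frac{dn}{(k-1)^2}.
\]
This says that $(\frac12\phi(d)-1)^3\le2d(p+1)$. Since $\phi(d)\gg d/\log\log d$, we get $d\le p^{\frac12+\varepsilon}$ for large $p$. The last assertion follows because there are $O(p^\varepsilon)$ pairs $(n,d)$, each accounting for at most $d$ representations.
\end{proof}

\section{Proof of Proposition \ref{prop:roots}}\label{sec:stepanov}

We work over $\Fbar$, and put
\[
y=P_r(x),\qquad v=(1-x^2)y',\qquad \lambda=r(r+1)\neq0.
\]
Legendre's differential equation reads $v'=-\lambda y$. We also have $y(\pm1)=(\pm1)^r$ and $y'(1)=\lambda/2$. The leading coefficient $2^{-r}\binom{2r}{r}$ of $y$ is non-zero since $2r<p$, so $\deg y=r$ and $\deg v=r+1$.

The roots of $y$ are simple. Indeed, at a root of multiplicity $m$ with $2\le m\le r$, the polynomial $v'$ would vanish to order exactly $m-2$, contradicting $v'=-\lambda y$. It follows that $y$ and $v$ are coprime.

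Let $w=y/v$ and $D=(1-x^2)\frac{d}{dx}$. Then
\begin{equation}\label{eq:riccati}
Dw=1+\lambda(1-x^2)w^2,\qquad Dv=-\lambda(1-x^2)wv.
\end{equation}
Define a derivation of $\Fbar[x,W,Z]$ by
\[
\cD=(1-x^2)\frac{\partial}{\partial x}+\big(1+\lambda(1-x^2)W^2\big)\frac{\partial}{\partial W}.
\]
It raises the degree in $x$ by at most $2$, raises the degree in $W$ by at most $1$, and does not raise the degree in $Z$. Since $D(x^p)=0$, every polynomial $\Phi$ satisfies
\begin{equation}\label{eq:chain}
D\big(\Phi(x,w,x^p)\big)=(\cD\Phi)(x,w,x^p).
\end{equation}

The next two lemmas provide the zero estimate.

\begin{lemma}\label{lem:invariant}
Let $Q\in\Fbar[x,W]$ be irreducible, with $\deg_xQ\le r$ and $1\le\deg_WQ<p$. Then $Q(x,w)\ne0$, and $Q$ does not divide $\cD Q$.
\end{lemma}

\begin{proof}
If $Q(x,w)=0$, then $vW-y$ divides $Q$ by Gauss's lemma. This is impossible because $\deg v=r+1$.

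Suppose that $Q$ divides $\cD Q$. Let $\Omega$ be the fraction field of $\Fbar[x,W]/(Q)$. Its degree over $\Fbar(x)$ is $L=\deg_WQ<p$, so it is a separable extension. The derivation $\cD$ induces on $\Omega$ the unique extension of $D$. The image $\widetilde w$ of $W$ satisfies the first equation in \eqref{eq:riccati}, and $\delta=\widetilde w-w$ is non-zero since $Q(x,w)\neq0$. Subtracting the two equations gives $D\delta=\lambda(1-x^2)\delta(\delta+2w)$. With the second equation in \eqref{eq:riccati}, this yields
\[
D(v^2\delta)=\lambda(1-x^2)v^2\delta^2,\qquad\text{that is,}\qquad \frac{d}{dx}\Big(\frac{1}{v^2\delta}\Big)=-\frac{\lambda}{v^2}.
\]
Taking the trace from $\Omega$ to $\Fbar(x)$, we find that $-L\lambda/v^2$ is the derivative of a rational function. All its residues must then vanish.

On the other hand, writing $x=1+s$, we have $v=-\lambda s(1+\frac{\lambda}{4}s+\cdots)$. So $-L\lambda/v^2$ has residue $L/2\ne0$ at $x=1$, a contradiction.
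\end{proof}

\begin{lemma}\label{lem:zero}
Let $x_0\in\Fbar$ satisfy $v(x_0)\ne0$. Let $Q\in\Fbar[x,W]$ be non-zero, with $\deg_xQ\le I\le r$ and $\deg_WQ\le L<p$. Then
\[
\ord_{x=x_0}Q(x,w)\le 2IL+I+3L.
\]
\end{lemma}

\begin{proof}
The left hand side is additive over the factors of $Q$, and the right hand side is increasing and superadditive in $(I,L)$. So we may assume that $Q$ is irreducible, with degrees exactly $I$ and $L$. The case $L=0$ is clear.

If $L\ge1$, then by Lemma \ref{lem:invariant} the resultant $R(x)$ of $Q$ and $\cD Q$ with respect to $W$ is non-zero. It lies in the ideal $(Q,\cD Q)$, and
\[
\deg R\le(L+1)I+L(I+2)=2IL+I+2L.
\]
Let $m$ be the order of $Q(x,w)$ at $x_0$. By \eqref{eq:chain}, $(\cD Q)(x,w)$ has order at least $m-1$ there. Since $w$ is regular at $x_0$, so does $R$. Thus $m\le\deg R+1$.
\end{proof}

We now construct the auxiliary polynomial. We may assume that $r>30(pr)^{\frac13}$, since $P_r$ has only $r$ roots. In particular $r^2>p$. Set
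\[
M=\big\lceil(pr)^{\frac13}\big\rceil,\qquad L=\Big\lfloor\frac{p}{2M}\Big\rfloor,\qquad J=\Big\lceil\frac{3M}{L}\Big\rceil .
\]
Then $\sqrt p<M\le2(pr)^{\frac13}<\frac{r}{15}<\frac{p}{30}$, and consequently
\begin{equation}\label{eq:params}
\frac{p}{4M}\le L<M,\qquad J\le\frac{13M^2}{p}<M.
\end{equation}

We look for $\Phi\in\Fbar[x,W,Z]$, of degrees less than $M$, $L$, $J$ in $x$, $W$, $Z$ respectively, such that
\begin{equation}\label{eq:conditions}
(\cD^m\Phi)(x,0,-x)=0\quad\text{in }\Fbar[x],\qquad 0\le m<M.
\end{equation}
The polynomial in \eqref{eq:conditions} has degree less than $M+J+2m$. So the number of linear conditions on the coefficients of $\Phi$ is at most $M(M+J)+M(M-1)<3M^2$. There are $MLJ\ge3M^2$ coefficients, and hence a non-zero solution $\Phi$ exists. Put
\[
\Psi(x)=\Phi(x,w,x^p).
\]

We first check that $\Psi\ne0$. Choose $x_0$ with $v(x_0)\ne0$, and write $\Phi=\sum_j(Z-x_0^p)^j\Phi_j(x,W)$, so that
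\[
\Psi=\sum_j(x-x_0)^{pj}\,\Phi_j(x,w).
\]
By Lemma \ref{lem:zero}, if $\Phi_j\ne0$ then the order of $\Phi_j(x,w)$ at $x_0$ lies between $0$ and
\[
2(M-1)(L-1)+(M-1)+3(L-1)=2ML-M+L-2<p.
\]
The non-zero terms in the sum therefore have distinct orders at $x_0$, and they cannot cancel.

It follows that $v^{L-1}\Psi$ is a non-zero polynomial. By \eqref{eq:params}, its degree is less than
\[
M+L(r+1)+Jp\le M+\frac{pr}{M}+13M^2\le15M^2.
\]

Now let $\xi$ be a root of $P_r$ with $\xi^p=-\xi$. Then $v(\xi)\neq0$ and $w(\xi)=0$, so \eqref{eq:chain} and \eqref{eq:conditions} give
\[
(D^m\Psi)(\xi)=(\cD^m\Phi)(\xi,0,-\xi)=0,\qquad 0\le m<M.
\]
Since $\xi\ne\pm1$ and $M<p$, this means that $\Psi$ vanishes at $\xi$ to order at least $M$. The number of such $\xi$ is thus at most $15M\le30(pr)^{\frac13}$. \qed

\section{Proof of Proposition \ref{prop:gaps}}\label{sec:gaps}

Put $A_r=r!\,P_r(\xi)$ for $0\le r\le p-1$. The recurrence for Legendre polynomials becomes
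\[
A_0=1,\qquad A_1=\xi,\qquad A_{r+1}=(2r+1)\xi A_r-r^2A_{r-1}.
\]
No two consecutive terms vanish, since running the recurrence backwards would then give $A_0=0$. This settles the case $h=1$, so let $h\ge2$.

Define $B_j\in\Fbar[T]$ by
\[
B_0=0,\qquad B_1=1,\qquad B_{j+1}=(2T+2j+1)\xi B_j-(T+j)^2B_{j-1}.
\]
Then $\deg B_h\le h-1$. If $A_r=0$, induction on $j$ gives $A_{r+j}=B_j(r)A_{r+1}$, where $A_{r+1}\ne0$. So every integer $r$ counted in the proposition is a root of $B_h$ modulo $p$, and it remains to show that $B_h\neq0$.

Specializing the recurrence at $T=-1$ and $T=-2$, we find by induction that
\[
B_h(-1)=A_{h-1},\qquad B_h(-2)=-\xi A_{h-2}.
\]
As $\xi\ne0$, these two values cannot both vanish. \qed

\begin{remark}\label{rem:lower}
The representation $\pi_\eta$ alone gives $|\cE_p|\gg p^{\frac12-\varepsilon}$. Realize $I_\eta$ on the functions on $\mathbb P^1(\F_p)$, with the action twisted by $\eta\circ\det$. The two fixed vectors are $\eta(XY)$ and $\eta(X^2-2uXY+(u^2-\alpha)Y^2)$. Hence $c(\pi_\eta,u)=0$ exactly when the elliptic curve
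\[
y^2=x(x^2-2ux+u^2-\alpha)
\]
has $p+1$ points. Up to quadratic twist, every elliptic curve over $\F_p$ with exactly one rational point of order two has this form. For $p>3$, this includes the curves with $p+1$ points whose ring of $\F_p$-endomorphisms is $\Z[\sqrt{-p}]$. Their number is the class number $h(-4p)$ (see \cite{Schoof}), which is $\gg p^{\frac12-\varepsilon}$ by Siegel's theorem. We do not know whether $\frac12$ is the true exponent in Theorem \ref{thm:count}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} U. K. Anandavardhanan, \emph{Simultaneous nonvanishing of the correlation constant}, arXiv:2507.14616.

\bibitem{AJ} U. K. Anandavardhanan and A. Jana, \emph{Orthogonality of invariant vectors}, arXiv:2106.01929.

\bibitem{BHKO} A. A. Burungale, W. He, S. Kobayashi, and K. Ota, \emph{Hecke $L$-values, definite Shimura sets and mod $\ell$ non-vanishing}, arXiv:2408.13932.

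\bibitem{Casselman} W. Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. \textbf{201} (1973), 301--314.

\bibitem{Chinta} G. Chinta, \emph{Analytic ranks of elliptic curves over cyclotomic fields}, J. Reine Angew. Math. \textbf{544} (2002), 13--24.

\bibitem{FH} W. Fulton and J. Harris, \emph{Representation theory: a first course}, Graduate Texts in Mathematics, vol. 129, Springer, 1991.

\bibitem{GW} A. Ghosh and K. Ward, \emph{Counting roots of truncated hypergeometric series over finite fields}, preprint, 2016.

\bibitem{Gross} B. H. Gross, \emph{Some applications of Gelfand pairs to number theory}, Bull. Amer. Math. Soc. (N.S.) \textbf{24} (1991), 277--301.

\bibitem{HB} D. R. Heath-Brown, \emph{An estimate for Heilbronn's exponential sum}, Analytic number theory, Vol. 2, Progr. Math., vol. 139, Birkh\"auser, 1996, pp. 451--463.

\bibitem{LS} F. Luca and I. E. Shparlinski, \emph{Arithmetic properties of Ap\'ery numbers}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 545--562.

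\bibitem{Mitkin} D. A. Mit'kin, \emph{Stepanov method of the estimation of the number of roots of some equations}, Math. Notes \textbf{51} (1992), 565--570.

\bibitem{Rohrlich} D. E. Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984), 409--423.

\bibitem{Schoof} R. Schoof, \emph{Nonsingular plane cubic curves over finite fields}, J. Combin. Theory Ser. A \textbf{46} (1987), 183--211.

\bibitem{Vatsal} V. Vatsal, \emph{Test vectors for some ramified representations}, arXiv:1806.07856.

\end{thebibliography}

\end{document}
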